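# A Simpler Proof That Imprecision Attenuates Updating

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vaeth (2025) characterizes when one noise density keeps the posterior mean closer to the signal than another, for every signal and every symmetric, log-concave prior. This paper gives a simpler proof of the full characterization. Sufficiency follows from a two-line reflection inequality, applied once to the prior and once to a product of two of its translates. Necessity follows from a direct computation with normal priors. The proof uses no stochastic-dominance results and no approximation of uniform priors. It also shows that differentiability of the densities is unnecessary and that normal priors alone identify the precision order.

**Keywords:** posterior mean, precision order, log-concavity, signal extraction

**JEL Classifications:** C11, D83

## 1 Introduction

People who distrust their information respond to it less. Economic models usually express this with a normal state observed through additive normal noise. The posterior mean is then a weighted average of the signal and the prior mean, and the weight on the signal falls as the noise variance rises.

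Vaeth (2025) identified the general form of this comparative static. Call one symmetric noise density more precise than another if the ratio of the first to the second falls with the distance from zero. His main theorem says that this order holds exactly when the first density keeps the posterior mean closer to the signal, under every symmetric, log-concave prior.

The theorem involves two inequalities. The easy one says that the posterior mean departs from the signal in the direction of the prior mean. The harder one says that the departure is larger under less precise noise.

We show that the harder inequality is an average of instances of the reflection inequality that gives the easy one. The reason is that if a prior $f$ is symmetric and log-concave, then so is $t\mapsto f(t+a)f(t-a)$, with the same center. For the converse we use normal priors, under which the difference of the two posterior means is proportional to the slope of a smoothed log-likelihood ratio.

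**Related Literature.** The precision order and its characterization are due to Vaeth (2025), whose proof is the simplest earlier one we know. Section 3.1 compares it with ours. We keep three of his ideas: reflecting around the signal to get the easy inequality, setting the signal equal to the prior mean to get symmetry, and concentrating the prior to recover the likelihood ratio. His work builds on Chambers and Healy (2012), who use symmetry to determine when the posterior mean lies between the signal and the prior mean.

Our tools are classical. Writing a difference of means as a double integral and exchanging the variables is the usual proof of Chebyshev's inequality for similarly ordered functions (Hardy, Littlewood, and Pólya, 1952). Passing to the sum and difference of two copies is the duplicate-variable method for correlation inequalities (Ginibre, 1970). The derivative formula for the posterior mean is Tweedie's formula (Robbins, 1956), in the normal-prior form of Masreliez (1975). Our symmetry step is the standard argument for uniqueness of Laplace transforms (Lerch, 1903). The contribution here is to prove Vaeth's theorem with these tools. We derive each in the form needed, and none of the cited results is assumed.

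## 2 Setup

A state $x\in\mathbb R$ has prior density $f$ with mean $\mu_f$. An agent observes $s=x+\varepsilon$, where $\varepsilon$ is independent of $x$ and has density $g$. Her posterior mean is

$$
m(s,f,g):=\frac{\int x f(x)g(s-x)\,dx}{\int f(x)g(s-x)\,dx}.
$$

Integrals without limits run over $\mathbb R$.

**Assumption 1.** Every prior and noise density is strictly positive, bounded, and continuous, with a finite first absolute moment.

Vaeth (2025) also requires continuous differentiability, which we do not need.

**Definition 1.** A function $F\colon\mathbb R\to(0,\infty)$ is *symmetric around $\mu$* if $F(2\mu-t)=F(t)$ for all $t$, and *symmetric* if this holds for some $\mu$. It is *log-concave* if $\log F$ is concave.

The center of a symmetric prior $f$ is its mean $\mu_f$.

## 3 Main Result

**Definition 2 (Precision Order; Vaeth, 2025).** For densities $g$ and $\tilde g$ symmetric around the same point $\mu$, call $\tilde g$ *more precise* than $g$ when $\tilde g/g$ is nonincreasing on $(\mu,\infty)$.

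The comparison of posterior means that we study is

$$
\begin{aligned}
s\le m(s,f,\tilde g)\le m(s,f,g)&\qquad\text{for all } s\le\mu_f,\\
s\ge m(s,f,\tilde g)\ge m(s,f,g)&\qquad\text{for all } s\ge\mu_f.
\end{aligned}
\tag{1}
$$

**Theorem 1.** *Let $g$ and $\tilde g$ be noise densities. These statements are equivalent:*

1. *The densities $g$ and $\tilde g$ are symmetric around $0$, with $\tilde g$ more precise than $g$.*
2. *The ordering (1) holds for every symmetric, log-concave prior $f$.*
3. *The ordering (1) holds for every normal prior $f$ with mean zero.*

The equivalence of statements 1 and 2, for continuously differentiable densities, is Theorem 1 of Vaeth (2025). Our formulation contains both of his directions, because his class of priors lies between those of statements 2 and 3.

We explain the idea here and prove the theorem in Section 6.1. For sufficiency, normalize $s=0\le\mu_f$ and draw one state from each of the two posteriors, independently. Suppose the two values are $t+a$ and $t-a$, with $a>0$. By the precision order, the value farther from zero is more likely to have come from the less precise posterior. That value is the larger one if $t>0$ and the smaller one if $t<0$.

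The noise densities treat these two cases symmetrically, so the prior decides between them. It gives the pair the weight $f(t+a)f(t-a)$. As a function of $t$, this weight is log-concave and symmetric around $\mu_f\ge0$, so it favors each positive midpoint over its mirror image. The less precise posterior therefore has the larger mean.

For necessity, take a normal prior with mean zero and variance $\sigma^2$, and let $p$ and $\tilde p$ be the signal densities under $g$ and $\tilde g$. Then

$$
m(s,f,g)-m(s,f,\tilde g)=\sigma^2\,\frac{d}{ds}\log\frac{\tilde p(s)}{p(s)}.
$$

So (1) makes $\tilde p/p$ nonincreasing on $[0,\infty)$, and this ratio tends to $\tilde g/g$ as $\sigma\to0$. Symmetry comes from the same priors at $s=0$.

### 3.1 Comparison with the Original Proof

For sufficiency, Vaeth (2025) writes $s-m(s,f,g)$ as the expectation of

$$
h(\varepsilon,s)=\varepsilon\,\frac{f(s-\varepsilon)-f(s+\varepsilon)}{f(s-\varepsilon)+f(s+\varepsilon)}
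$$

under a reweighted distribution of the absolute noise. He then takes three steps. He signs $h$ by reflection, proves that $h$ is monotone by differentiating a log-ratio of the prior, and passes from likelihood-ratio dominance to first-order stochastic dominance to compare expectations. After a change of variables, our proof needs only the reflection step.

For necessity, he uses uniform priors. These violate the standing assumption, so a separate lemma constructs admissible approximations and proves that their posterior means converge. The lemma is used once for symmetry and again in an argument by contradiction, which locates a violation through the derivative of $\tilde g/g$ and applies strict likelihood-ratio dominance. Normal priors are admissible as they stand, and they give the monotonicity of $\tilde g/g$ directly. The one tool we add is the textbook fact that polynomials are dense in $L^2(0,1)$.

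## 4 Application: Prior Precision

Vaeth (2025, Corollary 2) exchanges the roles of prior and noise to characterize prior precision through all symmetric, log-concave noise densities. Statement 3 of Theorem 1 shows that normal noise is enough.

**Corollary 1.** *Priors $f$ and $\tilde f$ are symmetric around $\mu$, with $\tilde f$ more precise than $f$, if and only if every normal noise density $g$ with mean zero satisfies*

$$
\begin{aligned}
m(s,f,g)\le m(s,\tilde f,g)\le\mu&\qquad\text{for all } s\le\mu,\\
m(s,f,g)\ge m(s,\tilde f,g)\ge\mu&\qquad\text{for all } s\ge\mu.
\end{aligned}
\tag{2}
$$

Thus two agents' responses to normal signals determine whether their priors are ranked by precision.

## 5 Conclusion

One reflection inequality explains both why the posterior mean leaves the signal in the direction of the prior mean and why imprecision moves it farther. Log-concavity matters because it survives multiplying two translates of the prior. Conversely, if attenuation holds under all normal priors, then it holds under all symmetric, log-concave priors.

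## 6 Appendix: Proofs

**Lemma 1 (Reflection).** *Let $F>0$ be log-concave and symmetric around $\mu\ge0$. Let $k$ be odd and nonnegative on $[0,\infty)$, with $kF$ integrable. Then $\int kF\ge0$.*

*Proof.* For $t\ge0$, the point $t$ lies between $-t$ and $2\mu+t$, where the concave function $\log F$ takes equal values. Hence $F(t)\ge F(-t)$, and $\int kF=\int_0^\infty k(t)\,\big(F(t)-F(-t)\big)\,dt\ge0$. ∎

### 6.1 Theorem 1

*Proof.* **1 ⇒ 2:** Translating the prior and the signal together translates both posterior means. Since $g$ and $\tilde g$ are even, reflecting the prior and the signal around zero changes the sign of both. We may therefore assume $s=0\le\mu_f$. Put $Z:=\int fg$ and $\tilde Z:=\int f\tilde g$. The posterior means are

$$
m=\frac1Z\int xf(x)g(x)\,dx,\qquad \tilde m=\frac1{\tilde Z}\int yf(y)\tilde g(y)\,dy,
$$

and we must show $0\le\tilde m\le m$.

Lemma 1 with $F=f$ and $k(t)=t\,\tilde g(t)$ gives $\tilde m\ge0$.

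For the second inequality, write the difference as a double integral. Exchange $x$ and $y$ on the region $x<y$, and then substitute $x=t+a$, $y=t-a$:

$$
\begin{aligned}
Z\tilde Z\,(m-\tilde m)
&=\iint (x-y)\,f(x)f(y)\,g(x)\tilde g(y)\,dx\,dy\\
&=\int_0^\infty 4a\int
\underbrace{f(t+a)f(t-a)}_{F_a(t)}\;
\underbrace{\big[g(t+a)\tilde g(t-a)-g(t-a)\tilde g(t+a)\big]}_{k_a(t)}\,dt\,da.
\end{aligned}
$$

All integrals converge absolutely, since the densities are bounded and $f$ has a finite first absolute moment. Fix $a>0$.

- $F_a$ is log-concave, as a product of log-concave functions. It is symmetric around $\mu_f$, because $t\mapsto2\mu_f-t$ exchanges its two factors.
- $k_a$ is odd, because $t\mapsto-t$ exchanges its two terms. For $t\ge0$ we have $|t-a|\le t+a$, so $(\tilde g/g)(t-a)\ge(\tilde g/g)(t+a)$, which says $k_a(t)\ge0$.

By Lemma 1 every inner integral is nonnegative. Hence $m\ge\tilde m$.

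**2 ⇒ 3:** Normal densities are symmetric and log-concave and satisfy Assumption 1.

**3 ⇒ 1:** We use the priors $\varphi_n(x):=\sqrt{n/\pi}\,e^{-nx^2}$ for $n=1,2,\dots$

*Symmetry.* At $s=0$ both lines of (1) apply, so $m(0,\varphi_n,g)=m(0,\varphi_n,\tilde g)=0$. Define a bounded, continuous function $q$ on $(0,1)$ by $q(e^{-x^2}):=g(-x)-g(x)$ for $x>0$. Substituting $u=e^{-x^2}$ gives, for every $n\ge1$,

$$
0=\int x\,e^{-nx^2}g(-x)\,dx=\int_0^\infty x\,e^{-nx^2}q(e^{-x^2})\,dx=\frac12\int_0^1u^{n-1}q(u)\,du.
$$

Polynomials are dense in $L^2(0,1)$, so $q=0$ and $g$ is even. Likewise $\tilde g$ is even.

*Precision.* Let $p_n(s):=\int\varphi_n(s-\varepsilon)g(\varepsilon)\,d\varepsilon$, and define $\tilde p_n$ from $\tilde g$ in the same way. Since $\varphi_n'(x)=-2nx\,\varphi_n(x)$ is bounded, we may differentiate under the integral:

$$
p_n'(s)=-2n\int x\,\varphi_n(x)g(s-x)\,dx=-2n\,m(s,\varphi_n,g)\,p_n(s).
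$$

The same formula holds for $\tilde p_n$ and $\tilde g$. By (1), for $s\ge0$,

$$
\frac{d}{ds}\log\frac{\tilde p_n(s)}{p_n(s)}=2n\,\big[m(s,\varphi_n,g)-m(s,\varphi_n,\tilde g)\big]\le0.
$$

Because $g$ is bounded and continuous, dominated convergence gives $p_n(s)=\int\varphi_1(z)\,g(s-z/\sqrt n)\,dz\to g(s)>0$. Likewise $\tilde p_n(s)\to\tilde g(s)$. On $[0,\infty)$, the ratio $\tilde g/g$ is thus a pointwise limit of nonincreasing functions, and so is nonincreasing. ∎

### 6.2 Corollary 1

*Proof.* Translate so that $\mu=0$. Substituting $x\mapsto s-x$ in the definition of $m$ gives $m(s,f,g)=s-m(s,g,f)$. This identity turns (2) into (1), with $g$ as the prior and $f,\tilde f$ as the noise densities. The claim is then the equivalence of statements 1 and 3 of Theorem 1. ∎
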